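\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pp}{{\mathfrak p}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Gn}{{\mathcal G}_n}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mult}{\operatorname{mult}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
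\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title{Counting Models of Genus One Curves\\ by Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\footnotesize
Sadek classified the minimal binary quartics, ternary cubics and quadric intersections defining a soluble genus one curve over a Henselian discrete valuation field. They correspond to certain tuples of components of the special fiber of the minimal regular model. We give a short proof of this theorem: the minimal equations present the section rings of nef line bundles on the regular model, and the tuples are the multidegrees of these bundles. The proof treats all reduction types at once and removes the restrictions on the residue characteristic. We also deduce the count over a number field of class number $1$.}
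\end{abstract}

\section{Introduction}
\label{sec:intro}

An $n$-descent on an elliptic curve produces genus one curves carrying a divisor class of degree $n$. Before searching such a curve for rational points one minimises its equation, see \cite{CFS}. The result need not be unique, and the choice affects the height bounds which govern the search, see \cite{FS}. It is therefore useful to know how many choices there are.

Throughout, $n\in\{2,3,4\}$. Over a ring $R$, a {\em genus one equation $\phi$ of degree $n$} and the group $\Gn(R)$ of transformations are as follows.

For $n=2$, $\phi$ is a form $y^2+h(x_1,x_2)y-f(x_1,x_2)$, with $h$ quadratic and $f$ quartic. A transformation $g$ acts on $x_1,x_2$ by $M\in\GL_2(R)$, replaces $y$ by $\mu^{-1}y+r(x_1,x_2)$ with $\mu\in R^*$ and $r$ quadratic, and multiplies the form by $\mu^2$. We put $\det g=\mu\det M$.

For $n=3$, $\phi$ is a cubic form in $x_1,x_2,x_3$. A transformation $g$ multiplies it by $\mu\in R^*$ and acts on the variables by $M\in\GL_3(R)$. Again $\det g=\mu\det M$.

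For $n=4$, $\phi$ is a pair $F_1,F_2$ of quadratic forms in $x_1,\ldots,x_4$. A transformation $g$ acts on the pair by $M\in\GL_2(R)$ and on the variables by $N\in\GL_4(R)$. Here $\det g=\det M\det N$.

Let $T$ be the polynomial ring over $R$ in the variables of $\phi$, with $\deg x_i=1$ and $\deg y=2$. We write $A_\phi=T/(\phi)$ and $\CC_\phi=\Proj A_\phi$. The discriminant $\Delta_\phi$ is an integer polynomial in the coefficients of $\phi$, and $\Delta_{g\phi}=(\det g)^{12}\Delta_\phi$. Over a field, it is non-zero exactly when $\CC_\phi$ is a smooth genus one curve, see (\cite{CFS}, \S2).

Until \S\ref{sec:global}, $K$ is a Henselian discrete valuation field with valuation $\nu$, ring of integers $\OK$, uniformiser $t$ and perfect residue field $k$. We put $S=\Spec\OK$.

\begin{Definition}
An equation $\phi$ over $\OK$ with $\Delta_\phi\ne0$ is {\em minimal} if no equation over $\OK$ in its $\Gn(K)$-orbit has a discriminant of smaller valuation.

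Let $C\to\PP^{n-1}_K$ be a smooth curve defined by an equation $\phi_0$ over $K$. A {\em (minimal) degree-$n$-model} for it is a pair $(\CC,\alpha)$, where $\CC=\CC_\phi$ for a (minimal) equation $\phi$ over $\OK$, and $\alpha:\CC_K\to C$ is an isomorphism given by an element of $\Gn(K)$. Two models $(\CC_1,\alpha_1)$ and $(\CC_2,\alpha_2)$ are {\em isomorphic} if $\alpha_2^{-1}\alpha_1$ is given by an element of $\Gn(\OK)$.
\end{Definition}

Liu (\cite{LiuModeles}, Corollaire 5) described the minimal degree-$2$-models in terms of a quotient of the minimal regular model. For soluble $C$ and $n\le4$, Sadek (\cite{Sadek}, Theorem 4.2) put the minimal models in bijection with certain tuples of components of the minimal regular model. In the case of additive reduction he assumed $\Char k\ne2$ for $n=2$, and $\Char k\ne2,3$ for $n=3,4$, and he suggested that these assumptions are unnecessary. We prove his theorem without them, see Theorem \ref{thm:main}.

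Sadek's proof has three ingredients. The first is the criterion for minimality of \cite{SadekMinimal}, which requires checking normality against a list of degenerate special fibers. The second is a computation, for each Kodaira symbol, of maps $\delta_m$ from components to the component group. The third is the construction of a $K$-rational divisor for each tuple, by dividing points and taking norms. We use none of these. Normality follows from one inclusion of canonical sheaves (\S\ref{sec:models}). One vanishing lemma yields both the equations and the maps $\delta_m$ (\S\ref{sec:Emin}). Finally, to realise a tuple we twist a fixed line bundle by a vertical divisor, whose uniqueness makes it rational (\S\ref{sec:proof}). The theorem is stated in \S\ref{sec:counting}, and \S\ref{sec:global} treats number fields. Beyond the properties of discriminants and invariant differentials, we quote only general facts about arithmetic surfaces.

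Several of the ideas are borrowed. Constructing models from divisors on the regular model, and detecting minimality with canonical sheaves, follows (\cite{Liu}, \S9.4) and \cite{SadekMinimal}; related constructions over function fields appear in \cite{deJong} and \cite{Achenjang}. Presenting a graded ring by cutting it down to an Artinian one is the method used for elliptic singularities, see \cite{Laufer} and (\cite{Reid}, Chapter 4). Proposition \ref{prop:delta} is a form of Raynaud's description of the component group (\cite{BLR}, Theorem 9.6/1), and the descent of vertical divisors is as in (\cite{BoschLiu}, \S1).

\section{Degree-$n$-models and their isomorphisms}
\label{sec:models}

Suppose that $C(K)\ne\emptyset$. Choosing an origin makes $C$ an elliptic curve $E$, with $\OO_E(1)\cong\OO_E((n-1).0_E+P)$ for some $P\in E(K)$. Let $X=E^{min}$ be the minimal proper regular model of $E$. Let $K^{un}$ be the maximal unramified extension of $K$, and $X^{un}$ the base change of $X$ to its ring of integers. A bar over a point of $E$ denotes its Zariski closure. We use the following standard facts.

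\begin{itemize}
\item[(F1)] The canonical sheaf $\omega_{X/S}$ is generated by a differential $\omega_0$ on $E$, and $H^0(X_k,\OO_{X_k})=k$. See (\cite{Liu}, Theorem 9.4.35 and Corollary 9.1.24). Thus $X_k$ is a Cohen--Macaulay curve with trivial dualising sheaf, and $H^1(X_k,\OO_{X_k})\cong k$.

\item[(F2)] A line bundle $\LL$ on $X$ has $\LL\cdot X_k=\deg\LL|_E$. A vertical divisor $V$ has $V^2\le0$, with equality only for $V\in\Z X_k$. If $V\ge 0$, then Riemann--Roch, adjunction and (F1) give $\chi(\LL|_V)=\LL\cdot V-\frac12V^2$. See (\cite{Liu}, \S9.1).

\item[(F3)] The scheme $X^{un}$ is the minimal proper regular model over $K^{un}$. The multiplicity-$1$ components of its special fiber $X_{\kbar}$ form a group $\Phi$, and the map $\psi:E(K^{un})\to\Phi$ sending $Q$ to the component met by $\overline Q$ is a homomorphism. See (\cite{Silverman}, Chapter IV, \S\S6, 9).

\item[(F4)] Let $\pi:Y\to\CC$ be a morphism of integral, flat, projective curves over $S$ which are local complete intersections. If $\pi$ identifies their smooth generic fibers, then $\pi_*\omega_{Y/S}\subseteq\omega_{\CC/S}$ as sheaves of rational differentials. This is the trace map of duality theory, see (\cite{Hartshorne}, Chapter III, \S\S10--11). It does not require $\CC$ to be normal.
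\end{itemize}

\begin{Lemma}
\label{lem:graded}
Let $\phi,\phi'$ be equations of degree $n$ with non-zero discriminants over a domain $R$. The graded $R$-algebra isomorphisms between $A_\phi$ and $A_{\phi'}$ are exactly those given by elements of $\Gn(R)$.
\end{Lemma}
\begin{Proof}
The relations have larger degree than the generators, so an isomorphism lifts to a graded automorphism of $T$. This matches the lowest-degree parts of the two ideals, and these parts have the forms in $\phi$ and in $\phi'$ as bases. Such data make up an element of $\Gn(R)$. The converse is clear.
\end{Proof}

The substitution in the next proof is taken from \cite{Womack}.

\begin{Lemma}
\label{lem:flat}
If $\phi$ is minimal, then $A_\phi$ is flat over $\OK$.
\end{Lemma}
\begin{Proof}
If $\phi$ reduces to a regular sequence modulo $t$, then $A_\phi\otimes k$ and $A_\phi\otimes K$ have the same Hilbert function, and $A_\phi$ is flat. Otherwise, after applying an element of $\Gn(\OK)$, either one of the forms is divisible by $t$, or $n=4$ and $x_1$ divides both forms modulo $t$. In the first case divide that form by $t$. In the second replace each $F_i$ by $t^{-1}F_i(tx_1,x_2,x_3,x_4)$. The result is integral and the transformation has determinant $t^{-1}$, so $\phi$ is not minimal.
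\end{Proof}

Let $(\CC,\alpha)$ be a model with equation $\phi$, and identify $\CC_K$ with $E$ through $\alpha$. The Poincar\'e residue attaches to $\phi$ a regular differential $\omega_\phi\ne0$ on $E$; for a cubic $F(u,v,1)=0$ it is $du/(\partial F/\partial v)$. Replacing $\phi$ by $g\phi$ divides $\omega_\phi$ by $\det g$, see (\cite{Fisher}, Proposition 5.19). Define the {\em level} $\ell\in\Z$ of the model by $\OK\,\omega_0=t^\ell\OK\,\omega_\phi$. It follows that
\begin{equation}
\label{eq:level}
\nu(\Delta_\phi)-12\ell\ \text{ is the same for all models.}
\end{equation}
If $A_\phi$ is flat, then $\CC$ is an integral complete intersection over $S$. Hence $A_\phi=\bigoplus_{m\ge0}H^0(\CC,\OO_\CC(m))$, and adjunction gives $\omega_{\CC/S}=\omega_\phi\OO_\CC$, see (\cite{Liu}, Corollary 6.4.14).

\begin{Proposition}
\label{prop:level}
Suppose that $A_\phi$ is flat. Then $\ell\ge0$. Moreover, $\ell=0$ if and only if $\CC$ is normal and $\alpha^{-1}$ extends to a morphism $\pi:X\to\CC$.
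\end{Proposition}
\begin{Proof}
There is a composite $\rho:Y\to X$ of blow-ups at closed points such that $\alpha^{-1}$ extends to $\pi:Y\to\CC$, see (\cite{Liu}, Theorem 9.2.7). By the formula for the canonical sheaf of a blow-up, $\omega_0$ is a section of $\omega_{Y/S}$ which vanishes on every curve contracted by $\rho$. Now (F4) gives $\omega_0\,\pi_*\OO_Y\subseteq\omega_\phi\OO_\CC$, that is,
\[t^\ell\,\pi_*\OO_Y\subseteq\OO_\CC.\]
In particular $t^\ell\in H^0(\CC,\OO_\CC)=\OK$, so $\ell\ge0$.

If $\ell=0$, then $\pi_*\OO_Y=\OO_\CC$, so $\CC$ is normal. Hence $\pi$ is a local isomorphism at the generic point of each curve that it does not contract. There $\omega_\phi$ generates $\omega_{Y/S}$, and so does $\omega_0$. Thus $\pi$ contracts every curve contracted by $\rho$, and therefore factors through $X$.

Conversely, if $\CC$ is normal, then $\pi:X\to\CC$ is an isomorphism over a generic point of $\CC_k$. There both $\omega_0$ and $\omega_\phi$ generate the canonical sheaf, so $\ell=0$.
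\end{Proof}

\section{Computing in $E^{min}$}
\label{sec:Emin}

The {\em degree} of a line bundle on $X$ is its degree on $E$. The bundle is {\em nef} if it has non-negative degree on every component of $X_{\kbar}$. An effective divisor is {\em horizontal} if it contains no component of the special fiber.

\subsection{Nef line bundles}

\begin{Lemma}
\label{lem:vanishing}
Let $D>0$ be a horizontal divisor on $X$. Then $H^1(X_k,\FF)=0$ for every coherent sheaf $\FF$ with $\OO_{X_k}\subsetneq\FF\subseteq\OO_{X_k}(D)$. In particular, $H^1(X,\OO_X(D))=0$.
\end{Lemma}
\begin{Proof}
By Serre duality and (F1), we must show that every map $u:\FF\to\OO_{X_k}$ is zero. On $\OO_{X_k}$ it is multiplication by some $c\in k$. So $u$ and multiplication by $c$ are two maps $\FF\to\OO_{X_k}(D)$ which agree away from $D$. They are equal, because $X_k$ has no embedded points. Thus $c\FF\subseteq\OO_{X_k}$, which forces $c=0$. For the last claim take $\FF=\OO_{X_k}(D)$ and apply Nakayama's lemma.
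\end{Proof}

\begin{Lemma}
\label{lem:horizontal}
Let $k=\kbar$. Every nef line bundle $\LL$ of positive degree on $X$ is isomorphic to $\OO_X(D)$ for a horizontal divisor $D>0$.
\end{Lemma}
\begin{Proof}
The module $H^0(X,\LL)$ spans $H^0(E,\LL|_E)$, so it is non-zero. Let $V\ge0$ be the largest vertical divisor on which all its elements vanish. For each component $\Gamma$ of $X_k$, the sections vanishing on $V+\Gamma$ form a proper submodule containing $tH^0(X,\LL)$. As $k$ is infinite, some section lies in none of these submodules. Its divisor is $D+V$, with $D>0$ horizontal.

In the sequence $0\to\OO_X(D)\to\LL\to\LL|_V\to0$, the first map is bijective on global sections by the choice of $V$. Lemma \ref{lem:vanishing} then gives $H^0(\LL|_V)=0$, so
\[0\ge\chi(\LL|_V)=\LL\cdot V-\tfrac12V^2.\]
Both $\LL\cdot V$ and $-V^2$ are non-negative, so both vanish. By (F2), $V$ is a multiple of $X_k$, and $\LL\cdot X_k>0$ forces $V=0$.
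\end{Proof}

\subsection{Section rings}

\begin{Proposition}
\label{prop:ring}
A nef line bundle $\LL$ of degree $n$ on $X$ is globally generated, and the graded ring $A(\LL)=\bigoplus_{m\ge0}H^0(X,\LL^m)$ is isomorphic to $A_\phi$ for a genus one equation $\phi$ of degree $n$ over $\OK$.
\end{Proposition}
\begin{Proof}
Write $A=A(\LL)$, and suppose first that $k=\kbar$. By Lemma \ref{lem:horizontal}, some $x_1\in A_1$ has a horizontal divisor $D$. Then $D\cap X_k=\Spec B$ for a $k$-algebra $B$ of dimension $n$. Trivialise $\LL$ on $\Spec B$. By (F1) and Lemma \ref{lem:vanishing} for the divisors $mD$, we have $A_m/tA_m=H^0(X_k,\LL^m)$ for all $m\geq0$. The same lemma and the sequences
\[0\to\LL^{m-1}|_{X_k}\xrightarrow{\,x_1\,}\LL^m|_{X_k}\to B\to0\]
now give
\[A/(t,x_1)=k\oplus W\oplus B\oplus B\oplus\cdots,\]
where $W$ is the kernel of the connecting map $\tau:B\to H^1(X_k,\OO_{X_k})\cong k$ for $m=1$.

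A non-zero ideal of $B$ has the form $\FF/\OO_{X_k}$, with $\FF$ as in Lemma \ref{lem:vanishing}, so $\tau$ does not vanish on it. Hence $W$ is a hyperplane containing no non-zero ideal, and the pairing $\tau(ab)$ on $B$ is non-degenerate. Since $n\ge2$, the hyperplane $W$ differs from each of the finitely many maximal ideals of $B$. So it contains a unit, which we lift to $x_2\in A_1$. The sections $x_1,x_2$ have no common zero on $X_k$, and so they generate $\LL$.

Use $x_2$ as the trivialisation. Then $1\in W=1^\perp$, and $x_2$ acts on $A/(t,x_1)$ by the inclusions $k\subseteq W\subseteq B$. So $t,x_1,x_2$ is a regular sequence in $A$, with quotient
\[k\oplus(W/k)\oplus(B/W).\]
Here $\dim W/k=n-2$. The product $W/k\times W/k\to B/W\cong k$ is the pairing induced on $1^\perp/k$, so it is non-degenerate. For $n=2,3,4$ the quotient is therefore
\[k[y]/(y^2),\qquad k[x_3]/(x_3^3),\qquad k[x_3,x_4]/(q_1,q_2)\]
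respectively. In the last case $q_1,q_2$ span the quadratic relations. They are coprime, since a common linear factor would lie in the radical of the pairing. So they define a ring of dimension $4$, and there are no further relations.

Lifting these generators gives a map $T\to A$, which is surjective by the graded Nakayama lemma. Let $I$ be its kernel and put $\mathfrak a=(t,x_1,x_2)\subset T$. As the sequence is regular on $A$, we have $\Tor_1^T(A,T/\mathfrak a)=0$. Hence $I/\mathfrak aI$ is the ideal of relations just found. By Nakayama's lemma again, $I$ is generated by homogeneous lifts of these relations, and they form an equation $\phi$ of degree $n$.

For general $k$, pass to $K^{un}$. This faithfully flat base change does not affect global generation, or the degrees of the generators and relations in a minimal presentation of $A$. For $n=2$, the coefficient of $y^2$ in the relation is a unit, because $A/(t,A_1)$ has finite dimension over $k$.
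\end{Proof}

\subsection{The component group}

In this subsection we work on $X^{un}$. Let $\Gamma$ be a component of $X_{\kbar}$ of multiplicity $m$. There is a closed point $P_\Gamma$ of degree $m$ on $E/K^{un}$ whose closure meets $\Gamma$ and no other component. Indeed, at a general point of $\Gamma$, lift a local parameter of $\Gamma$ to $X^{un}$. As the base is Henselian, the branch cut out by this lift is a prime divisor meeting $X_{\kbar}$ at that point only. It is transversal to $\Gamma$, so it has degree $m$.

The geometric points of $P_\Gamma$, counted with multiplicity, add up to a point of $E(K^{un})$. Let $\delta(\Gamma)\in\Phi$ be its image under $\psi$. On the components of multiplicity $m$ this is the map $\delta_m$ of (\cite{Sadek}, \S3), and $\delta(\Gamma)=\Gamma$ for $m=1$.

Let $\LL$ be a line bundle on $X^{un}$ of degree $e$. Its {\em multidegree} is the formal sum $d(\LL)=\sum_\Gamma(\LL\cdot\Gamma)[\Gamma]$. We also put $s(\LL)=\psi(Q)$, where $\LL|_E\cong\OO_E((e-1).0_E+Q)$. Both $d$ and $s$ are homomorphisms, and we apply them to divisors too.

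\begin{Proposition}
\label{prop:delta}
The element $\delta(\Gamma)$ is independent of the choice of $P_\Gamma$, and $s(\LL)=\sum_\Gamma(\LL\cdot\Gamma)\,\delta(\Gamma)$ for every $\LL$.
\end{Proposition}
\begin{Proof}
Every choice of $P_\Gamma$ has $d(\overline{P_\Gamma})=[\Gamma]$ by (F2), and $s(\overline{P_\Gamma})=\delta(\Gamma)$. So it suffices to show that $d(\LL)=0$ implies $s(\LL)=0$. If $d(\LL)=0$, then $\LL(\overline{0_E})$ is nef of degree $1$. By Lemma \ref{lem:horizontal} it is $\OO(\overline Q)$ for some $Q\in E(K^{un})$. Then $\overline Q$ and $\overline{0_E}$ have the same multidegree, so $s(\LL)=\psi(Q)=0$.
\end{Proof}

The proof of the theorem does not need the values of $\delta$, but they are now easy to find. Multiple components occur only for the starred types. For these, $s(\OO(\Gamma))=0$ says that $2\delta(\Gamma)$ is the sum of $\delta$ over the neighbours of $\Gamma$. So along an arm starting at $a\in\Phi$ the values are $a,2a,3a,\ldots$, up to and including the branch component. This settles ${\rm IV}^*$. It also settles ${\rm III}^*$, except for the short arm, where the relation at the centre gives the non-zero element of $\Phi$. For ${\rm I}_r^*$ the values along the chain of double components, starting next to the identity component, are $0,\gamma,0,\gamma,\ldots$, where $\gamma\in\Phi$ is the other component attached at that end. For ${\rm II}^*$ we have $\Phi=0$. These agree with (\cite{Sadek}, Corollary 3.4 and Proposition 3.6).

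\section{Counting minimal models}
\label{sec:counting}

Let $S^n(P)$ be the set of unordered tuples $(\Gamma_1,\ldots,\Gamma_l)$ of components of $X_{\kbar}$, repetitions allowed, which are invariant under $\Gal(\kbar/k)$ and satisfy
\[\sum_i\mult(\Gamma_i)=n,\qquad\sum_i\delta(\Gamma_i)=\psi(P).\]

\begin{Theorem}
\label{thm:main}
Let $E/K$ be an elliptic curve, $P\in E(K)$ and $n\in\{2,3,4\}$. Let $E\to\PP^{n-1}_K$ be given by the class of $(n-1).0_E+P$. For each minimal degree-$n$-model $(\CC,\alpha)$, the map $\alpha^{-1}$ extends to a morphism $\pi:E^{min}\to\CC$. Listing each component $\Gamma$ exactly $\pi^*\OO_\CC(1)\cdot\Gamma$ times defines a bijection
\[\{\text{minimal degree-$n$-models for }E\to\PP^{n-1}_K\}/\!\cong\ \longrightarrow\ S^n(P).\]
\end{Theorem}

The multiplicities in a tuple form a partition of $n$. Sorting by this partition splits $S^n(P)$ into the sets listed in (\cite{Sadek}, Theorem 4.2), namely those for $(1,\ldots,1)$ and $(n)$, for $(n-1,1)$ when $n\ge3$, and for $(2,1,1)$ and $(2,2)$ when $n=4$. By the projection formula, our bijection is the map $\lambda_n$ of that paper.

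An invariant tuple is a union of Galois orbits, which gives the following count. For an orbit $o$ of components, let $m(o)$ and $\delta(o)$ be the sums of $\mult(\Gamma)$ and of $\delta(\Gamma)$ over $\Gamma\in o$.

\begin{Corollary}
\label{cor:count}
The number of minimal degree-$n$-models for $E\to\PP^{n-1}_K$, up to isomorphism, is the coefficient of $[\psi(P)]z^n$ in
\[\prod_o\bigl(1-[\delta(o)]z^{m(o)}\bigr)^{-1}\in\Z[\Phi][[z]].\]
In particular, it is $1$ for the types ${\rm I}_0$ and ${\rm I}_1$.
\end{Corollary}

\begin{Example}
For type ${\rm III}^*$ the Galois action is trivial and $\Phi=\Z/2\Z$. The components with $\delta=0$ have multiplicities $1,2,2,3,4$, and those with $\delta=1$ have multiplicities $1,2,3$. For $n=2,3,4$ there are $4,6,15$ models if $\psi(P)=0$, and $2,6,10$ otherwise. These are the values in (\cite{Sadek}, Table 1), and they now hold in residue characteristics $2$ and $3$ as well.
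\end{Example}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By an {\em extension} we mean a line bundle on $X$ whose restriction to $E$ is isomorphic to $\OO_E(1)$. Put $H=(n-1)\overline{0_E}+\overline P$, so that $\OO_X(H)$ is a nef extension.

\begin{Proposition}
\label{prop:nef}
For each minimal model $(\CC,\alpha)$, the map $\alpha^{-1}$ extends to $\pi:X\to\CC$. The assignment $(\CC,\alpha)\mapsto\pi^*\OO_\CC(1)$ is a bijection from isomorphism classes of minimal models to isomorphism classes of nef extensions.
\end{Proposition}
\begin{Proof}
Let $\LL$ be a nef extension and $\CC=\Proj A(\LL)$. By Proposition \ref{prop:ring}, $A(\LL)\cong A_\phi$, and there is a morphism $\pi:X\to\CC$ with $\pi^*\OO_\CC(1)\cong\LL$. Since $A(\LL)\otimes K\cong\bigoplus_m H^0(E,\OO_E(m))=A_{\phi_0}$, Lemma \ref{lem:graded} shows that $(\CC,\pi_K^{-1})$ is a model, and that its isomorphism class depends only on that of $\LL$. The ring $A(\LL)$ is flat over $\OK$, and it is normal because $X$ is. So this model has level $0$ by Proposition \ref{prop:level}.

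Taking $\LL=\OO_X(H)$, we see that level $0$ occurs. Minimal models have level $\ge0$, by Lemma \ref{lem:flat} and Proposition \ref{prop:level}. Hence, by (\ref{eq:level}), the minimal models are exactly those of level $0$. In particular, the model just constructed is minimal.

Conversely, let $(\CC,\alpha)$ be minimal, with equation $\phi$. By Proposition \ref{prop:level}, $\CC$ is normal and $\pi$ exists, so $\pi_*\OO_X=\OO_\CC$. The extension $\LL=\pi^*\OO_\CC(1)$ is globally generated, hence nef. Its isomorphism class depends only on that of the model. The projection formula gives $A(\LL)=\bigoplus_m H^0(\CC,\OO_\CC(m))=A_\phi$, so the two constructions are mutually inverse.
\end{Proof}

\begin{ProofOf}{Theorem \ref{thm:main}}
Regard a tuple as the formal sum $\sum_i[\Gamma_i]$. By Proposition \ref{prop:nef}, it remains to show that the multidegree is a bijection from isomorphism classes of nef extensions to $S^n(P)$. It takes values in $S^n(P)$: it is Galois invariant, and the two equations hold by (F2) and Proposition \ref{prop:delta}.

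Call a vertical divisor {\em normalised} if it does not involve the identity component. That component has multiplicity $1$ and the special fiber is principal, so every vertical divisor is linearly equivalent to a normalised one. By (F2), a normalised divisor is determined by its multidegree. Every extension is isomorphic to $\OO_X(H+V)$ with $V$ normalised, and injectivity follows.

Now let $(\Gamma_1,\ldots,\Gamma_l)\in S^n(P)$. The divisor $D=\sum_i\overline{P_{\Gamma_i}}$ on $X^{un}$ has degree $n$ and multidegree $\sum_i[\Gamma_i]$. So
\[D\sim(n-1)\overline{0_E}+\overline Q+V\]
with $Q\in E(K^{un})$ and $V$ normalised, and $\psi(Q)=\sum_i\delta(\Gamma_i)=\psi(P)$. Thus $\overline Q$ and $\overline P$ meet the same component, and $d(H+V)=d(D)$. Since $d(V)=d(D)-d(H)$ is Galois invariant and determines $V$, the divisor $V$ is Galois invariant. It therefore comes from $X$, and $\OO_X(H+V)$ is a nef extension with the required multidegree.
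\end{ProofOf}

\section{Counting minimal global models}
\label{sec:global}

Now let $K$ be a number field of class number $1$, with completions $K_\pp$ and $\OO_\pp$ at a prime $\pp$. Minimal global models and their isomorphisms are defined as before, using equations over $\OK$ which are minimal at every $\pp$. The following is (\cite{Sadek}, Theorem 6.1). Corollary \ref{cor:count} now computes all its factors, including those above $2$ and $3$.

\begin{Theorem}
Let $C\to\PP^{n-1}_K$ be a smooth curve defined by a genus one equation $\phi_0$ of degree $n$, with $C(K_\pp)\ne\emptyset$ for all $\pp$. Let $\Delta$ be the minimal discriminant of its Jacobian. Let $N$ and $N_\pp$ be the numbers of isomorphism classes of minimal degree-$n$-models over $\OK$ and over $\OO_\pp$. Then $N=\prod_{\pp^2\mid\Delta}N_\pp$.
\end{Theorem}
\begin{Proof}
If $\pp^2\nmid\Delta$, then the reduction has type ${\rm I}_0$ or ${\rm I}_1$, so $N_\pp=1$. It therefore suffices to show that global classes correspond bijectively to families of local classes.

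Put $\mathcal A=A_{\phi_0}$. Its graded automorphisms which induce the identity on $C$ are the rescalings, acting by $c^m$ in degree $m$. So, by Lemmas \ref{lem:graded} and \ref{lem:flat}, a global class is the same as a graded $\OK$-subalgebra $A$ which spans $\mathcal A$ and is presented by a minimal equation, taken up to rescaling. The same holds locally.

Suppose that $A$ and $A'$ differ at each $\pp$ by a rescaling $c_\pp$. Comparing $A_1$ and $A_1'$ shows that almost all $c_\pp$ are units. Some $c\in K^*$ has the same valuations as the $c_\pp$, and it rescales $A$ to $A'$. This proves injectivity.

Given local classes, choose representatives $A^{(\pp)}$. For almost all $\pp$ we may take the algebra presented by $\phi_0$. Let $A_m\subset\mathcal A_m$ be the lattice with completions $A_m^{(\pp)}$, so that $A=\bigoplus A_m$ is a graded ring. The module $A_1$, and for $n=2$ the module $A_2/A_1^2$, are locally free and hence free. Choosing bases gives a map $T\to A$. Choose also a basis of the lowest-degree part of its kernel. After completion at any $\pp$, these choices give a presentation of $A^{(\pp)}$ by a genus one equation, up to a unit factor when $n=2$. That equation is minimal by Lemma \ref{lem:graded}. So they present $A$ by an everywhere minimal equation, which proves surjectivity.
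\end{Proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Achenjang} N. Achenjang. The average size of 2-Selmer groups of elliptic curves in characteristic 2. arXiv:2310.08493.

\bibitem{BoschLiu} S. Bosch and Q. Liu. Rational points of the group of components of a N\'eron model. {\em Manuscripta Math.}, 98:275--293, 1999.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, and M. Raynaud. {\em N\'eron models}. Springer-Verlag, 1990.

\bibitem{CFS} J.E. Cremona, T.A. Fisher, and M. Stoll. Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves. {\em Algebra Number Theory}, 4(6):763--820, 2010.

\bibitem{deJong} A.J. de Jong. Counting elliptic surfaces over finite fields. {\em Mosc. Math. J.}, 2(2):281--311, 2002.

\bibitem{Fisher} T.A. Fisher. The invariants of a genus one curve. {\em Proc. Lond. Math. Soc.}, 97(3):753--782, 2008.

\bibitem{FS} T.A. Fisher and G.F. Sills. Local solubility and height bounds for coverings of elliptic curves. {\em Math. Comp.}, 81:1635--1662, 2012.

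\bibitem{Hartshorne} R. Hartshorne. {\em Residues and duality}. Lecture Notes in Mathematics 20. Springer-Verlag, 1966.

\bibitem{Laufer} H.B. Laufer. On minimally elliptic singularities. {\em Amer. J. Math.}, 99:1257--1295, 1977.

\bibitem{LiuModeles} Q. Liu. Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete. {\em Trans. Amer. Math. Soc.}, 348:4577--4610, 1996.

\bibitem{Liu} Q. Liu. {\em Algebraic geometry and arithmetic curves}. Oxford University Press, 2002.

\bibitem{Reid} M. Reid. Chapters on algebraic surfaces. In {\em Complex algebraic geometry}, IAS/Park City Math. Ser. 3. Amer. Math. Soc., 1997.

\bibitem{Sadek} M. Sadek. Counting models of genus one curves. arXiv:1002.0467, 2010.

\bibitem{SadekMinimal} M. Sadek. Minimal genus one curves. {\em Funct. Approx. Comment. Math.}, 46(1):117--131, 2012.

\bibitem{Silverman} J.H. Silverman. {\em Advanced topics in the arithmetic of elliptic curves}. Springer-Verlag, 1994.

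\bibitem{Womack} T. Womack. {\em Explicit descent on elliptic curves}. PhD thesis, University of Nottingham, 2003.

\end{thebibliography}}

\end{document}
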